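\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
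\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}
\title[Homogeneous Symplectic Manifolds and Global Normal Forms]
{Homogeneous Symplectic Manifolds and \\ Global Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D20; Secondary 53D05, 53C30, 22E15}

\begin{abstract}
We prove that a contractible symplectic manifold which is homogeneous under
a Lie group is symplectomorphic to the standard $\R^{2n}$. We also classify
all connected Lie groups with a left invariant symplectic form, up to
symplectomorphisms equivariant under a maximal compact subgroup: the only
invariants are the dimension, that subgroup, and the cohomology class of the
form. Regular nilpotent orbits of $SL(n,\R)$ show that the classification
does not extend to all homogeneous spaces.
\end{abstract}
\maketitle

\section{Introduction}
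\label{s1}
A connected symplectic manifold $(M,\omega)$ is homogeneous if some
finite dimensional Lie group acts on it transitively by symplectomorphisms.
The basic examples are the coadjoint orbits and their covers. A symplectic
Lie group is a connected Lie group $G$ with a left invariant symplectic form.
Such a form amounts to a nondegenerate 2-cocycle
\begin{equation}
\label{beta}
\beta=\omega_e \in \wedge^2 \fg^*, \qquad \fg=\Lie G,
\end{equation}
or to a nondegenerate skew-symmetric solution $\beta^{-1}$ of the classical
Yang--Baxter equation.

This paper is about what these spaces are as symplectic manifolds, once the
transitive group is forgotten. In the smooth category the answer is
classical. A connected Lie group is the product of a maximal compact subgroup
and a Euclidean space, and a contractible homogeneous space is Euclidean
\cite{Mo1,Mo2}. The symplectic question does not reduce to this one, because
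$\R^{2n}$ carries exotic symplectic forms for $n \geq 2$ \cite{Gr}.
Moser's argument does not settle it either, since $M$ is noncompact and two
invariant forms need not be joined by a path of such. Can an exotic
$\R^{2n}$ be homogeneous? How many symplectic manifolds does one get from the
left invariant forms on a given group?

Earlier results that we know of concern special classes of groups. Pedersen
\cite{Pe} constructed global Darboux coordinates on the universal covers of
coadjoint orbits of solvable groups. McDuff's theorem \cite{Mc} gives them on
Hermitian symmetric spaces of noncompact type. For semisimple groups there are
also global models of hyperbolic orbits \cite{ABB} and of holomorphic orbits
\cite{De}. Compact homogeneous spaces are treated in \cite{ZB}. The structure
theory of symplectic Lie groups, for which see \cite{LM,BC}, is concerned with
the much finer relation of isomorphism. We answer both questions with no
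hypothesis on the group.

Our method is symplectic reduction \cite{MW} of cotangent bundles of groups.
We define Hamiltonian vector fields by $df=\omega(X_f,\cdot)$ and write
$x_M$ for the vector field by which $x\in\fg$ acts on $M$. A Hamiltonian
$G$-space is a symplectic $G$-manifold with an equivariant moment map
$J\colon M\to\fg^*$, so that $x_M=X_{J_x}$ and
\begin{equation}
\label{kks}
\omega(x_M,y_M)=\langle J,[x,y]\rangle .
\end{equation}
Given a closed subgroup $H\subset G$ and a Hamiltonian $H$-space $(N,\Psi)$,
the reduction of $T^*G\times N$ by $H$ is the induced space of \cite{KKS},
\begin{equation}
\label{ind}
\Ind_H^G N=\{(g,\eta,y)\in G\times\fg^*\times N \mid \eta|_{\fh}=\Psi(y)\}/H.
\end{equation}
Here $h(g,\eta,y)=(gh^{-1},\Ad^*_h\eta,hy)$, and the moment map sends
$[g,\eta,y]$ to $\Ad_g^*\eta$. We write a homogeneous space in this form, with
$N$ the product of a vector space and a homogeneous space of a semisimple
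group. As a symplectic manifold, \eqref{ind} depends on $G$ only through the
principal bundle $G\to G/H$. Thus smooth decompositions of that bundle, which
ignore the group law, yield symplectomorphisms. For a symplectic Lie group
which is not simply connected there is a further difficulty. The left action
may have no moment map, and the image of $H$ in the group may fail to be
closed. Most of Section \ref{s3} deals with this.

Let $(G,\omega)$ be a symplectic Lie group with maximal compact subgroup $K$.
Denote by $\ft$ the center of $\fk=\Lie K$. Then
\[
K=(K_s\times\ft)/\Gamma ,
\]
where $K_s$ is compact and simply connected, and $\Gamma\cong\pi_1(G)$ is
discrete and central. Under the identification
$H^2(G,\R)=H^2(\fk)=\wedge^2\ft^*$ the class of $\omega$ becomes
\begin{equation}
\label{sigma}
\sigma=\beta|_{\ft}.
\end{equation}
If $\ft$ is a subspace of a symplectic vector space $W$, then $K_s\times\ft$
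acts on $T^*K_s\times W$ by left translations in the first factor and by
translations in the second.

\begin{theorem}
\label{tmain}
{\rm (a)} Every contractible homogeneous symplectic manifold of dimension
$2n$ is symplectomorphic to $(\R^{2n},\sum dq_i\wedge dp_i)$.

{\rm (b)} Every symplectic Lie group $(G,\omega)$ is $K$-equivariantly
symplectomorphic to
\[
(T^*K_s\times W)/\Gamma ,
\]
where $W$ is a symplectic vector space containing $\ft$, and the form of $W$
restricts to $\sigma$ on $\ft$. In particular, if $\omega$ is exact then
$G\cong T^*K\times\R^{2j}$ for some $j\geq 0$.
\end{theorem}

It follows that cohomologous left invariant symplectic forms on a connected
Lie group are symplectomorphic, and that two simply connected symplectic Lie
groups are symplectomorphic as soon as they are diffeomorphic. We do not
classify all homogeneous spaces. For Hamiltonian ones with connected
stabilizers, Corollary \ref{cgeneral} gives a normal form whose only
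nonstandard ingredient is a homogeneous space of a semisimple group.

Section \ref{s2} collects the facts about reduction and about homogeneous
spaces that we need. Theorem \ref{tmain} and its corollaries are proved in
Section \ref{s3}. In Section \ref{s4} we work out the affine groups and
exhibit nonstandard homogeneous symplectic forms on $T^*Spin(n)$.

\section{Principal bundles, induction and reduction}
\label{s2}
For a principal $H$-bundle $P\to Q$ and a Hamiltonian $H$-space $(N,\Psi)$
denote by $\cR(P,N)$ the reduction of $T^*P\times N$ at the zero level.
This level consists of the pairs $(\alpha,y)$ such that the vertical part of
$\alpha$ equals $\Psi(y)$. A Lie group of automorphisms of $P$ acts on
$\cR(P,N)$, with Hamiltonians $\langle\alpha,x_P\rangle$. Thus
$\Ind_H^GN=\cR(G,N)$. The following properties are standard.

\begin{lemma}
\label{lred}
\begin{enumerate}
\item If $P'\subset P$ is a reduction of the structure group to a closed
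subgroup $H'\subset H$, then $\cR(P,N)\cong\cR(P',N)$. The isomorphism
respects the action and the moment map of any group of automorphisms which
preserves $P'$. In particular a section of $P$ gives
$\cR(P,N)\cong T^*Q\times N$.
\item For closed subgroups $H'\subset H\subset G$ we have
$\Ind_H^G\Ind_{H'}^H N\cong\Ind_{H'}^GN$.
\item For a Hamiltonian $G$-space $V$ we have
$V\times\Ind_H^GN\cong\Ind_H^G(V\times N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the zero levels for $P$ and $P'$. Each $H$-orbit in $C$
meets the part $C|_{P'}$ lying over $P'$ in exactly one $H'$-orbit. At
$p\in P'$ the space $T_pP$ is spanned by $T_pP'$ and the vertical space.
Hence restriction of covectors is a diffeomorphism $C|_{P'}\to C'$. It
preserves the tautological 1-form, and (1) follows.

For (2) regard $G\times H$ as a principal $(H\times H')$-bundle over $G/H'$,
with action $(g,h)(a,b)=(ga,a^{-1}hb)$, and apply (1) to $G\times\{e\}$. For
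(3) regard $G\times G$ as a principal $(G\times H)$-bundle over $G/H$, apply
(1) to the diagonal, and use $\Ind_G^GV\cong V$.
\end{proof}

Our reductions of structure group come from the following theorem.

\begin{theorem}[Mostow \cite{Mo1,Mo2}]
\label{tmostow}
Let $B$ be a closed connected subgroup of a connected Lie group $G$, and let
$L\subset K$ be maximal compact subgroups of $B$ and $G$. There is a
submanifold $F\subset G$ through $e$, diffeomorphic to a Euclidean space and
stable under conjugation by $L$, such that
\[
K\times_LF\to G/B,\qquad [k,f]\mapsto kfB
\]
is a diffeomorphism.
\end{theorem}

A contractible closed manifold is a point. Therefore $G/B$ is contractible if
and only if $L=K$.

The next lemma says that translations absorb any abelian Hamiltonian action.

\begin{lemma}
\label{luntwist}
Let $\ft$ be a subspace of a symplectic vector space $W$, acting by
translations, and let $(X,\mu)$ be a Hamiltonian space of the vector group
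$\ft$. The diagonal action of $\ft$ on $W\times X$ is conjugate by a
symplectomorphism to the action on the first factor alone. This
symplectomorphism commutes with all symplectomorphisms of $X$ that preserve
$\mu$.
\end{lemma}

\begin{proof}
Choose a linear projection $r\colon W\to\ft$ and put $h(w,x)=\mu_{r(w)}(x)$.
The functions $\mu_t$ Poisson commute, so they are constant along the flow
$\Phi_s$ of $X_h$. Hence $w$ moves with constant velocity, while $x$ is moved
by the element $\int_0^s r(w)$ of $\ft$. In particular the flow is complete.
Translation by $t\in\ft$ has the Hamiltonian $\ell_t(w)=\omega(t,w)$, and
\[
X_h\cdot\ell_t=-dh(X_{\ell_t})=-\mu_t .
\]
Thus $\Phi_1^*(\ell_t+\mu_t)=\ell_t$, and $\Phi_1$ has the required
properties.
\end{proof}

For a homogeneous $G$-space $M$ denote by $\fg_M$ the quotient of $\fg$ by
the ideal of elements acting trivially, and put
\[
\epsilon(M)=\dim\fg_M-\dim M\geq 0.
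\]
The two steps in the proof of the next proposition are the classical ones of
the orbit method, see \cite{Du}, and \cite{DET,Zi,IZ} for their symplectic
versions. We give the proof because we need control of connectedness, of the
linear part of the action, and of $\epsilon$.

\begin{proposition}
\label{pstructure}
Let $G$ be a connected Lie group and $M$ a homogeneous Hamiltonian $G$-space
with connected stabilizers. Then
\[
M\cong\Ind_H^G(V\times\cO)
\]
as Hamiltonian $G$-spaces, where $H$ is closed and connected and acts
diagonally on $V\times\cO$, and the following hold.
\begin{enumerate}
\item $V$ is a symplectic vector space on which $H$ acts affinely. The linear
part of the action is a direct sum of subquotients of the $H$-module $\fg_M$.
\item $\cO$ is a homogeneous symplectic $H$-space with connected stabilizers,
and $\fh_{\cO}$ is semisimple or zero.
\item $\epsilon(\cO)\leq\epsilon(M)$. If $\epsilon(M)=0$, then $\cO$ is a
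point.
\end{enumerate}
\end{proposition}

\begin{proof}
The last assertion follows from the preceding ones. Indeed, a symplectic
action of a nonzero semisimple Lie algebra has an equivariant moment map. If
it is transitive, the stabilizer of a point is the centralizer of an element,
which is never zero.

We argue by induction on $\dim M$. If $\fg_M$ is semisimple or zero, take
$H=G$ and $\cO=M$. Otherwise let $\fa$ be a minimal nonzero abelian ideal of
$\fg_M$. For $a,b\in\fa$ the function $\omega(a_M,b_M)$ is constant. This
defines a $G$-invariant skew form on $\fa$, whose radical is an ideal. So the
form is either nondegenerate or zero.

\smallskip
{\em 1. The form is nondegenerate.} The vector group $\fa$ acts on $M$.
Choosing Hamiltonians linearly in $a$ we get a map $M\to\fa^*$ which
intertwines this action with a simply transitive action by translations.
Let $N$ be its zero fiber and put $V_1=\fa$. The action map
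$V_1\times N\to M$ is a diffeomorphism. It is symplectic because the fibers
are orthogonal to the orbits. The group $G$ preserves the orbit foliation and
its orthogonal, so it acts diagonally. It normalizes the translations of
$V_1$, so it acts there affinely with linear part $\Ad|_\fa$. The ideal $\fa$
acts trivially on $N$, whence $\epsilon(N)\leq\epsilon(M)$. The stabilizer of
$y\in N$ acts transitively on $V_1\times\{y\}$ with connected stabilizers, so
it is connected.

The affine symplectic group of $V_1$ has a central extension by $\R$, the
semidirect product of $Sp(V_1)$ and the Heisenberg group, for which $V_1$ is a
Hamiltonian space. Pull it back to a central extension $G^+$ of $G$. Then
$V_1$ is a Hamiltonian $G^+$-space, and so is $N$, with the difference of the
moment maps of $M$ and $V_1$. By the inductive assumption for $N$ and Lemma
\ref{lred}(3),
\[
M\cong V_1\times\Ind_{H^+}^{G^+}(V'\times\cO)
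\cong\Ind_{H^+}^{G^+}(V_1\times V'\times\cO).
\]
The kernel $\R$ of $G^+\to G$ acts trivially on $M$, hence on $G^+/H^+$, so it
lies in $H^+$. Its Hamiltonian vanishes on $M$, hence by \eqref{ind} on
$V_1\times V'\times\cO$. We can therefore divide both groups by $\R$ and take
$V=V_1\times V'$.

\smallskip
{\em 2. The form is zero.} Let $\fb\subset\fg$ be the preimage of $\fa$. Fix
$m\in M$ and put $\xi=J(m)$. By \eqref{kks} we have
$\Lie G_m=\fg_\xi$ and $\xi([\fb,\fb])=0$. Let $G_1$ be the identity component
of the stabilizer of $\xi|_\fb$. Its Lie algebra $\fg_1$ is the orthogonal of
$\fb$ for the form $\xi([\cdot,\cdot])$. Hence $G_m\subset G_1$, and the
stabilizer of $\xi|_{\fg_1}$ in $\fg_1$ is $\fb+\fg_\xi$. Let $S\subset G_1$
be the identity component of the stabilizer of $\xi|_{\fg_1}$. Then $N=G_1/S$
covers a coadjoint orbit, so it is a Hamiltonian $G_1$-space. Denote its base
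point by $y_0$. Since $\fa\neq0$ we have $\fg_1\neq\fg$ and $\dim N<\dim M$.
Since $\fb$ acts trivially on $N$ we have
\[
\epsilon(N)\leq\dim\fg_\xi/(\fg_\xi\cap\fb)\leq\epsilon(M).
\]

For $b\in\fb$ we have $(\ad_b^*)^2\xi=0$, and the elements $\ad_b^*\xi$ fill
the annihilator $\ann(\fg_1)$. Thus
\begin{equation}
\label{puk}
\Ad^*_{\exp\fb}\,\xi=\xi+\ann(\fg_1).
\end{equation}
As $\exp\fb\subset S$, it follows that $G$ is transitive on $\Ind_{G_1}^GN$.
The stabilizer of $[e,\xi,y_0]$ is $S\cap G_\xi$. It is connected, because the
quotient of $S$ by it is the affine space \eqref{puk}. So it equals $G_m$. We
obtain an equivariant diffeomorphism $M\to\Ind_{G_1}^GN$ which preserves moment
maps, and it is symplectic by \eqref{kks}. Now apply the inductive assumption
to $N$ and use Lemma \ref{lred}(2).
\end{proof}

In Theorem \ref{tmostow} the submanifold $KF\cong K\times F$ of $G$ is a
$K$-invariant reduction of the bundle $G\to G/B$ to the group $L$. Taking $B=H$
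and applying Lemma \ref{lred}(1) we obtain the following normal form.

\begin{corollary}
\label{cgeneral}
In the setting of Proposition \ref{pstructure} let $L\subset K$ be maximal
compact subgroups of $H$ and $G$. Then, as Hamiltonian $K$-spaces,
\[
M\cong\Ind_L^K(T^*F\times V\times\cO),
\]
where $F$ is an $L$-manifold diffeomorphic to a Euclidean space.
\end{corollary}

\section{Global normal forms of homogeneous symplectic manifolds}
\label{s3}
We begin with the semisimple case of Theorem \ref{tmain}(a).

\begin{lemma}
\label{lss}
A contractible homogeneous symplectic manifold $\cO$ of a semisimple Lie group
is symplectomorphic to a symplectic vector space.
\end{lemma}

\begin{proof}
We may take the group $S$ to be simply connected. Then $\cO$ is the universal
cover of the orbit of some $\xi\in\fs^*\cong\fs$. It splits as a product over
the simple ideals, so assume that $\fs$ is simple and $\xi\neq0$. By Theorem
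\ref{tmostow} the stabilizer of $\xi$ contains a maximal compact subgroup of
$S$. Hence $\fs$ is noncompact, and $\xi$ commutes with $[\fk,\fk]$ for some
Cartan decomposition $\fs=\fk\oplus\fp$. The $\fk$-module $\fp$ is faithful
and irreducible.

If $[\fk,\fk]\neq0$, then its fixed vectors in $\fp$ form a proper submodule,
which must be zero. So $\xi$ lies in the center of $\fk$. Then $\cO$ is a
Hermitian symmetric space of noncompact type, and its form is a nonzero
multiple of the K\"ahler form. By \cite{Mc}, a complete simply connected
K\"ahler manifold of nonpositive curvature is symplectomorphic to a vector
space.

If $[\fk,\fk]=0$, then $\dim\fp\leq2$ and $\fs=\mathfrak{sl}(2,\R)$. Now
$\cO$ is the hyperbolic plane or the universal cover of a cylinder. In either
case it is a plane of infinite area, and all such are symplectomorphic
\cite{GS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}{\rm (a)}]
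Since $M$ is simply connected, after passing to a central extension we may
assume that it is a homogeneous Hamiltonian space of a connected group $G$.
Its stabilizers are connected, so Proposition \ref{pstructure} applies. Let
$H_o$ be the stabilizer in $H$ of a point of $\cO$. By \eqref{ind}, $M$ fibers
over $G/H_o$ with contractible fibers. Hence $G/H_o$ is contractible, and a
maximal compact subgroup of $H_o$ is maximal compact in $G$, and therefore in
$H$. Thus $\cO=H/H_o$ is contractible, and $L=K$ in Corollary \ref{cgeneral}.
That corollary now reads $M\cong T^*F\times V\times\cO$. By Lemma \ref{lss}
all three factors are symplectomorphic to vector spaces.
\end{proof}

In the rest of this section $G$ is a connected Lie group and
$\pi\colon\wt G\to G$ is its universal cover, with kernel $\Gamma$. The group
$G$ acts on $\wt G$ by conjugation. The preimage of a maximal compact subgroup
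$K$ is its universal cover $\wt K=K_s\times\ft$. Recall that normal analytic
subgroups of a simply connected Lie group are closed. We need a version of
Theorem \ref{tmostow} for the noncompact group $\wt K$, in which the slice is
adapted to the characters of $\wt G$.

\begin{lemma}
\label{lslice}
Let $H\subset\wt G$ be closed and connected. There exist
\begin{enumerate}
\item a maximal compact subgroup $K\subset G$ for which $D=\wt K\cap H$ is
connected, and a closed subgroup $L\subset K$ containing $\pi(D)$,
\item elements $x_1,\dots,x_u\in\fg$ fixed by $\Ad K$,
\item an $L$-manifold $F$ diffeomorphic to a Euclidean space, and an
$L$-equivariant smooth map $\iota\colon F\to[\wt G,\wt G]$,
\end{enumerate}
such that, with $E(s)=\exp(s_1x_1)\cdots\exp(s_ux_u)$, the map
\begin{equation}
\label{slice}
\R^u\times(\wt K\times_DF)\to\wt G/H,\qquad
(s,[k,f])\mapsto E(s)\,k\,\iota(f)H
\end{equation}
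is a diffeomorphism.
\end{lemma}

\begin{proof}
Let $B$ be the closure of $\pi(H)$, and let $L\subset K$ be maximal compact
subgroups of $B$ and $G$. Then $\pi(D)\subset K\cap B=L$. By density, $\fh$ is
an ideal of $\fb$ and $B$ acts trivially on $\fb/\fh$. So $\fl+\fh$ is an ideal
of $\fb$. The corresponding subgroup of the universal cover of $B$ is closed.
It contains $\pi_1(B)$, since the preimage of $L$ is connected. Hence
$L\pi(H)$ is closed in $B$, that is,
\begin{equation}
\label{BLH}
B=L\,\pi(H),\qquad \fb=\fl+\fh .
\end{equation}

Let $\wt G_0\subset\wt G$ be the connected subgroup with Lie algebra
$\fg_0=\fk+\fh+[\fg,\fg]$. It is closed and contains $\Gamma$, so
$G_0=\pi(\wt G_0)$ is closed and contains $K$ and $B$. An $\Ad K$-invariant
complement to $\fg_0$ is fixed pointwise, because $[\fk,\fg]\subset\fg_0$. Let
$x_1,\dots,x_u$ be a basis of it. Then $(s,g)\mapsto E(s)g$ is a
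diffeomorphism $\R^u\times\wt G_0\to\wt G$.

Apply Theorem \ref{tmostow} to $B\subset G_0$, and lift the submanifold $F$ to
$\wt G_0$ through $e$. The lift is still stable under $L$. We claim that
\begin{equation}
\label{slice0}
\wt K\times_DF\to\wt G_0/H,\qquad [k,f]\mapsto kfH
\end{equation}
is a diffeomorphism. The product map $K\times F\times B\to G_0$ is a principal
$L$-bundle, with $(k,f,b)l=(kl,l^{-1}fl,l^{-1}b)$. By \eqref{BLH} and the
inclusion $\Gamma\subset\wt K$, the map \eqref{slice0} is therefore a
surjective submersion. Suppose that $kfh=k'f'h'$ with $h,h'\in H$, and put
$d=k^{-1}k'$. Projecting to $G_0$ gives $\pi(d)\in L$ and $f'=d^{-1}fd$. Then
$h=dh'$, so $d\in D$. Thus \eqref{slice0} is injective, and the claim follows.
Since $\wt G_0/H$ is simply connected and $F$ is contractible, $\wt K/D$ is
simply connected. Hence $D$ is connected.

It remains to move $F$ into the commutator subgroup, which is the kernel of the
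homomorphism $a\colon\wt G\to\fg/[\fg,\fg]$. Let $\fh^L$ be the space of
$L$-fixed vectors in $\fh$. Averaging over $L$ shows that $a(\wt G_0)$ is the
image of $\ft+\fh^L$. Choose linear maps $\kappa\colon a(\wt G_0)\to\ft$ and
$\lambda\colon a(\wt G_0)\to\fh^L$ such that $\kappa(v)+\lambda(v)$ has image
$-v$, and set
\[
\iota(f)=\exp\kappa(a(f))\cdot f\cdot\exp\lambda(a(f)).
\]
This map is $L$-equivariant and $a\circ\iota=0$. Replacing $f$ by $\iota(f)$ in
\eqref{slice0} amounts to composing with the diffeomorphism
$[k,f]\mapsto[k\exp\kappa(a(f)),f]$ of $\wt K\times_DF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}{\rm (b)}]
Maximal compact subgroups are conjugate, so we are free to choose $K$. It is
enough to construct a $\wt K$-equivariant symplectomorphism
$\wt G\cong T^*K_s\times W$ and to divide by $\Gamma$.

The left action on $M=\wt G$ is Hamiltonian for a central extension $\wh G$ of
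$\wt G$ by $Z\cong\R$. A hat will denote preimages in $\wh G$. The stabilizers
are equal to $Z$ and $\epsilon(M)=0$. Proposition \ref{pstructure} gives
\begin{equation}
\label{MV}
M\cong\Ind_{\wh H}^{\wh G}V
\end{equation}
for a closed connected subgroup $H\subset\wt G$. Here we used that $Z$ acts
trivially on $M$. For this reason it lies in the inducing subgroup, and its
Hamiltonian on $V$ is constant.

The group $H$ has no nontrivial compact subgroups. Indeed, such a subgroup
acts affinely on $V$ and fixes some $v$. It then acts affinely on the set of
extensions $\eta$ of $\Psi(v)$ to $\wh\fg$, and fixes one of them. So it fixes
the point $[e,\eta,v]$ of $M$, whereas $\wt G$ acts freely.

Apply Lemma \ref{lslice} to $H$. We lift the slice to $\wh G$. For
$\gamma\in\Gamma$ the commutator with a lift of $\gamma$ defines a homomorphism
$\wt G\to Z$, which vanishes on $[\wt G,\wt G]$. Hence the conjugation action
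on the preimage of $[\wt G,\wt G]$ in $\wh G$ factors through $G$. The lifts of
$\iota$ form an affine space over $C^\infty(F)$. Averaging over the compact
group $L$ we get an $L$-equivariant lift $\wh\iota\colon F\to\wh G$. Let
$\wh E$ be a smooth lift of $E$. By \eqref{slice} the map
\[
\R^u\times\wh K\times F\to\wh G,\qquad
(s,k,f)\mapsto\wh E(s)\,k\,\wh\iota(f)
\]
is a reduction of the bundle $\wh G\to\wh G/\wh H$ to the group $\wh D$, acting
by $(s,k,f)d=(s,kd,d^{-1}f)$. For $k\in\wh K$ we have
\[
k\,\wh E(s)=\wh E(s)\,k\,z(k,s),\qquad z(k,s)\in Z,
\]
where $z$ is a homomorphism in $k$ and is linear in $s$. So the reduction is
$\wh K$-invariant. By Lemma \ref{lred}(1),
\begin{equation}
\label{MK}
M\cong T^*\R^u\times\Ind_{\wh D}^{\wh K}(T^*F\times V).
\end{equation}
The Hamiltonian of an element of $\wh\fk$ is its Hamiltonian on the second
factor plus a linear function of $s$. In other words $\wh K$ acts diagonally,
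and by translations on $T^*\R^u$.

Next we make the second factor of \eqref{MK} explicit. By Whitehead's lemmas
$\wh K=K_s\times\wh T$, where $\wh T$ is a central extension of $\ft$ by $Z$.
The group $D\cap K_s$ is compact, hence trivial. So $\wh D$ projects
isomorphically onto a connected subgroup of $\wh T$ containing $Z$. In
particular $D$ is abelian, and
\[
\Lie\wh D=\{(\rho(y),y)\mid y\in\fd\}
\]
for an ideal $\fd\subset\wh\ft$ and a homomorphism
$\rho\colon\fd\to\Lie K_s$. Choose a complement $\fu$ to $\fd$ in $\wh\ft$.
Then $K_s\times\exp\fu$ is a section of $\wh K\to\wh K/\wh D$, and Lemma
\ref{lred}(1) gives
\[
\Ind_{\wh D}^{\wh K}(T^*F\times V)\cong
T^*K_s\times T^*\fu\times T^*F\times V,
\]
with $K_s$ acting only on the first factor, by left translations. Let
$y=y'+y''\in\fu\oplus\fd$ and $w\in\fu$. To first order in $\delta$,
\[
\exp(\delta y)\exp(w)=\exp(w+\delta y')\,
\exp\delta\bigl(y''+\tfrac12[y+y'',w]\bigr).
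\]
The bracket lies in $\Lie Z$ and is linear in $w$. Therefore the Hamiltonian of
$y$ is the sum of a linear function on $T^*\fu$ and the Hamiltonian of
$(\rho(y''),y'')$ on $T^*K_s\times T^*F\times V$. Here $\wh D$ acts on $K_s$ by
right translations.

The group $\Ad D$ lies in the compact group $\Ad L$. By Proposition
\ref{pstructure}(1), the closure of the linear part of the action of $D$ on $V$
is a torus. Let $V_0$ be its fixed subspace and $V_1$ the sum of its other
isotypic components. These are orthogonal symplectic subspaces, and $D$ acts on
$V_0$ by translations. A generic element of $D$ has a unique fixed point in
$V_1$, which is then fixed by all of $D$. Taking it as the origin, we make the
action on $V_1$ linear.

Altogether $M\cong W_0\times X$, where
\[
W_0=T^*\R^u\times T^*\fu\times V_0,\qquad X=T^*K_s\times T^*F\times V_1 .
\]
The group $K_s$ acts only on $T^*K_s$, and the vector group $\ft$ acts
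diagonally. On $W_0$ it acts by translations, through a linear map
$\tau\colon\ft\to W_0$. On $X$ it acts by cotangent lifts and linear maps. So
$X$ is a Hamiltonian $\ft$-space whose moment map is $K_s$-invariant, and the
$\ft$-orbits in $X$ are relatively compact. Since $\wt K$ acts properly on
$\wt G$, the map $\tau$ is injective. By Lemma \ref{luntwist} we may replace
the action of $\ft$ on $X$ by the trivial one. Thus
\[
\wt G\cong T^*K_s\times W,\qquad W=W_0\times T^*F\times V_1,
\]
and $W$ is a symplectic vector space on which $\ft$ acts freely by
translations. For $x,y\in\ft$ the function $\omega(x_M,y_M)$ is constant. It
equals $\beta(x,y)$ on the left hand side and the form of $W$ on the right hand
side. Finally, if $\sigma=0$ then $W\cong T^*\ft\times\R^{2j}$, and the
quotient by $\Gamma$ is $T^*K\times\R^{2j}$.
\end{proof}

By Witt's theorem the pair $\ft\subset W$ is determined by $\sigma$ and
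$\dim W$. This turns Theorem \ref{tmain}(b) into a classification.

\begin{corollary}
\label{cclass}
Let $(G_1,\omega_1)$ and $(G_2,\omega_2)$ be symplectic Lie groups of the same
dimension, and let $\phi\colon K_1\to K_2$ be an isomorphism of maximal compact
subgroups. A $\phi$-equivariant symplectomorphism $G_1\to G_2$ exists if and
only if $\phi^*\sigma_2=\sigma_1$. In particular, two left invariant symplectic
forms on a connected Lie group which have the same de Rham class are
symplectomorphic.
\end{corollary}

Homotopy equivalent simply connected compact Lie groups are isomorphic
\cite{Sc}. So the classification is especially simple when $\Gamma$ is trivial.

\begin{corollary}
\label{csc}
Two simply connected symplectic Lie groups are symplectomorphic if and only if
they are homotopy equivalent and have the same dimension.
\end{corollary}

The polar decomposition identifies $T^*K_s$ with the complexification of $K_s$,
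and turns the canonical form into a $K_s$-invariant K\"ahler form, see
\cite{Ha}. Together with a linear K\"ahler structure on $W$ this gives the
following.

\begin{corollary}
\label{ckahler}
The form of any symplectic Lie group is the K\"ahler form of a K\"ahler
structure invariant under a maximal compact subgroup.
\end{corollary}

\section{Affine groups and nilpotent orbits}
\label{s4}
The best known symplectic Lie groups which are not solvable are the groups of
affine transformations
\[
\Aff^+(n,\R)=GL^+(n,\R)\ltimes\R^n,\qquad \Aff(n,\C)=GL(n,\C)\ltimes\C^n
\]
for $n\geq2$. They have open coadjoint orbits, hence left invariant symplectic
forms. Their maximal compact subgroups are $SO(n)$ and $U(n)$, so
$\dim\ft\leq1$ and $\sigma=0$. By Theorem \ref{tmain}(b), for every left
invariant real symplectic form,
\[
\Aff^+(n,\R)\cong T^*SO(n)\times\R^{2n},\qquad
\Aff(n,\C)\cong T^*U(n)\times\R^{2n}.
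\]

Let us follow the reduction for $G=\Aff^+(2,\R)$ and $\beta=\xi([\cdot,\cdot])$.
The ideal of translations is isotropic, and $\xi$ restricts to a nonzero
covector on it. The stabilizer of this covector is
$G_1=\Aff^+(1,\R)\ltimes\R^2$, and $G/G_1=\R^2\setminus\{0\}$. The space $N$ in
the proof of Proposition \ref{pstructure} is $\Aff^+(1,\R)$ with an invariant
area form, which is a standard plane. The subgroup
$\C^\times\subset GL^+(2,\R)$ is a section of $G\to G/G_1$. Therefore
\[
G\cong T^*(\R^2\setminus\{0\})\times\R^2\cong T^*S^1\times\R^4 .
\]

For an example in which the left action has no moment map, take the product of
the Heisenberg group and a line, with left invariant coframe
$dx,\ dy,\ dz-x\,dy,\ dw$, and divide by the integer translations in $z$ and
$w$. Then
\[
\omega=dx\wedge(dz-x\,dy)+dy\wedge dw=dx\wedge d(z-xy)+dy\wedge dw,
\]
which displays the group as the cotangent bundle of its maximal compact
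subgroup, a 2-torus.

We end by showing that the semisimple factor in Corollary \ref{cgeneral} can
change the symplectic type, even when $K$ acts freely with contractible
quotient. Let $n\geq3$ and let $G=KAN$ be the Iwasawa decomposition of the
universal cover of $SL(n,\R)$, so that $K=Spin(n)$. The trace form identifies
the annihilator of $\Lie(AN)$ with the space $\fn$ of strictly upper triangular
matrices. Thus
\[
T^*K=T^*(G/AN)=K\times\fn .
\]
The open convex cone
\[
\fn_+=\{x\in\fn\mid x_{i,i+1}>0 \text{ for all } i\}
\]
is a single $AN$-orbit. Hence $M=K\times\fn_+$ is an open $G$-orbit in $T^*K$.
It is a homogeneous symplectic manifold, namely the universal cover of a regular
nilpotent orbit. Since $\fn_+$ is convex, the inclusion $M\to T^*K$ is isotopic
through open embeddings to a diffeomorphism. So we get a homogeneous symplectic
form on $T^*K$ which is joined to the canonical one by a path of exact
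symplectic forms.

The two forms are nevertheless not symplectomorphic. Otherwise $M$ would
contain a Lagrangian submanifold diffeomorphic to $K$. It would be exact in
$T^*K$, because $K$ is simply connected, and disjoint from the zero section,
because $0\notin\fn_+$. But a closed exact Lagrangian submanifold of the
cotangent bundle of a closed manifold always meets the zero section \cite{Gr}.
For $n=3$ this is a homogeneous exotic symplectic structure on
$T^*S^3\cong S^3\times\R^3$. By Theorem \ref{tmain} there is none on $\R^{2n}$,
and this one does not come from any group structure.

\end{document}
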